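\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Chp}{{\mathbf{Ch}_{pe}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{repimage}{Theorem \ref{thm-image}}
\newtheorem*{repmono}{Theorem \ref{thm-mono}}
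\newtheorem*{repmain}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{Morita cohomology without local contractibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Morita cohomology agrees with the dg-category of $\infty$-local systems on all open subsets of a Polish space. Over $\Z$, or over any field of characteristic zero, this happens if and only if on all open subsets sheaf cohomology agrees with singular cohomology and the fundamental group classifies finite covers. The main step is a local monodromy theorem: if rational singular cohomology vanishes locally in degrees one and two, then every finite-dimensional representation of the fundamental group in characteristic zero has finite image on small loops.
\end{abstract}

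\maketitle

\section{Introduction}

This paper replaces the local contractibility hypothesis in the comparison theorem for Morita cohomology by necessary and sufficient conditions.

Let $k$ be a commutative ring and $\Chp$ the dg-category of perfect complexes over $k$. Holstein \cite{Holstein} attaches two dg-categories to a space $X$. \emph{Morita cohomology} $\cat H^M(X)$ is obtained by taking derived sections of the constant presheaf with value $\Chp$. Its singular counterpart is the category $\cat Y(X)=\Chp^{\Sing X}$ of \emph{$\infty$-local systems}. He proves that they are quasi-equivalent if $X$ is locally contractible. For path connected $X$ he also identifies $\cat Y(X)$ with the category $\Chp^{C_*(\Omega X)}$ of $C_*(\Omega X)$-modules that are perfect over $k$.

On an arbitrary space there are comparison functors
\[\mu_U\colon \cat H^M(U)\to \cat Y(U),\qquad U\subset X \text{ open}.\]
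If these are quasi-equivalences, then two classical comparisons must hold as well. First, sheaf and singular cohomology with coefficients in $k$ agree on all open subsets. We then say that $X$ is \emph{$k$-clc}, for cohomologically locally connected. Second, for every connected open $U$, every subgroup of finite index in $\pi_1(U)$ comes from a covering space. We then say that $X$ \emph{has enough finite covers}. Both conditions are local, see Section \ref{sect-local}.

The first condition governs full faithfulness.

\begin{repimage}
For any space $X$, the functors $\mu_U$ are all fully faithful if and only if $X$ is $k$-clc. In this case $\cat H^M(U)$ consists of the $\infty$-local systems whose monodromy is trivial near each point.
\end{repimage}

It remains to control all finite-dimensional representations of the fundamental groups of small open sets. These groups are typically uncountable, and the representations satisfy no continuity or measurability condition. The two classical conditions appear too weak for this, since a linear group such as $SL_3(\Q)$ has no nontrivial abelian or finite quotients. For general spaces they are indeed too weak.

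The situation changes if $X$ is \emph{locally Polish}, that is, covered by separable completely metrizable open sets. This class contains all locally compact metrizable spaces and all closed subsets of separable Banach spaces.

\begin{repmono}
Let $x$ be a point of a locally Polish space $X$ such that $\colim_{U\ni x}H^i(U;\Q)=0$ for $i=1,2$. Let $\rho$ be a finite-dimensional representation of $\pi_1(X,x)$ over a field. Then $x$ has a neighbourhood $V$ such that $\rho(\pi_1(V,x))$ is virtually unipotent, and finite if the field has characteristic zero.
\end{repmono}

This leads to our main result.

\begin{repmain}
Let $X$ be locally Polish and let $k\neq0$ be a Noetherian ring. Assume that $k$ contains $\Q$, or that $k$ is a finitely generated ring, or that $X$ is $\Q$-clc. Then $\mu_U$ is a quasi-equivalence for every open $U\subset X$ if and only if $X$ is $k$-clc and has enough finite covers. In this case
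\[\cat H^M(U)\simeq\cat Y(U)\simeq\Chp^{C_*(\Omega U)}\]
for every pointed connected open $U$.
\end{repmain}

So finite covers are the only obstruction to categorifying the comparison of sheaf and singular cohomology. In particular the categorified comparison holds over $\mathbb C$ as soon as it holds over $\Q$. We prove Theorems \ref{thm-image} and \ref{thm-main} for more general coefficient dg-categories than $\Chp$.

Examples show that the hypotheses are needed. There is a compact metrizable space on which sheaf and singular cohomology agree for all constant coefficients and all open subsets, but where $\mu_X$ is not an equivalence over any nonzero ring. Theorems \ref{thm-mono} and \ref{thm-main} fail for $\sigma$-compact Hausdorff spaces. Theorem \ref{thm-mono} fails without the condition in degree two, and Theorem \ref{thm-main} fails over $\overline\F_p$ without the rational hypothesis.

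\subsection*{Relation to other work}

Lurie proves a monodromy equivalence for spaces locally of singular shape \cite[Appendix A]{Lurie}. Haine, Porta and Teyssier \cite{HPT} compute constant hypersheaves on locally weakly contractible spaces, which extends Holstein's theorem to such spaces. They allow arbitrary presentable coefficients, whereas we need a boundedness condition on hom-complexes.

Land and Volpe \cite{LV} compare the shape with the weak homotopy type. They assume, among other things, that every neighbourhood $U$ of a point contains a neighbourhood $V$ with $\Sing V\to\Sing U$ nullhomotopic. Under a linearized version of this assumption they compare sheaf and singular cohomology. The spaces in Examples \ref{eg-moore} and \ref{eg-binate} satisfy our comparison theorem, although none of their inclusions of nonempty open sets is nullhomotopic in this sense.

For ordinary cohomology the sharp result is due to Petersen \cite{Petersen}, following Sella \cite{Sella}. Theorem \ref{thm-image} categorifies it, and its proof uses the stalkwise method of \cite{Petersen} and \cite{HPT}. The substantial new results are Theorems \ref{thm-mono} and \ref{thm-main}.

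Their proofs draw on two older ideas. The first is to apply Baire category to infinite concatenations of loops. This comes from work of Shelah \cite{Shelah} and Pawlikowski \cite{Paw}, and was applied to first homology by Conner and Corson \cite{CoCo}. Lemma \ref{lemma-bounded} is a rational variant of Corson's bound on the commutator length of small loops \cite{Corson}. The second idea is that representations of a surface group which extend over a bounding $3$-manifold are isotropic for Goldman's form \cite{Goldman}. A version in $K_2$ is familiar from the $A$-polynomial \cite{CCGLS}, and the length of elements of $K_2$ was related to commutator length by Dennis and Vaserstein \cite{DV}.

Infinite products were used to study homological local connectedness by Marde\v si\'c \cite{Mardesic}. Example \ref{eg-finite} is a version, in all degrees, of the space with fundamental group $A_5^\N$ in \cite{CoCo}.

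\subsection*{Outline}

Section \ref{sect-prelim} sets up the comparison functor and the local conditions. Section \ref{sect-image} treats arbitrary spaces. In Section \ref{sect-mono}, which does not involve dg-categories, we prove the local monodromy theorem. The main theorem is deduced in Section \ref{sect-main}, and Section \ref{sect-eg} contains the examples.

\section{Preliminaries}\label{sect-prelim}

\subsection{Notation and conventions}

Rings are commutative, complexes are graded homologically and neighbourhoods are open. Homology and cohomology of spaces are singular unless we say otherwise. All fundamental groups are regarded as discrete. For groups $L\subset\Gamma$ we write $H_*(\Gamma,L)$ for $H_*(B\Gamma,BL)$. Limits and colimits of dg-categories are homotopy limits and colimits. A dg-functor is fully faithful if it induces quasi-isomorphisms on hom-complexes.

\subsection{Hypersheaves of dg-categories}

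We work in the presentable $\infty$-category underlying the Morita model structure on dg-categories over $k$ \cite{Tabuada}. Its objects are represented by Morita fibrant dg-categories $\cat C$, and equivalences between these are quasi-equivalences.

The \emph{core} of $\cat C$ is the space $\cat C^\simeq=\Map(k,\cat C)$. By \cite{Toen} its components are the isomorphism classes of $H_0\cat C$, and
\begin{equation}\label{eq-core}
\pi_1(\cat C^\simeq,a)=\Aut_{H_0\cat C}(a),\qquad \pi_i(\cat C^\simeq,a)=H_{i-1}\uEnd(a)\quad(i\geq2).
\end{equation}
Limits and filtered colimits are computed on cores and on hom-complexes. Applying \eqref{eq-core} to the objects $a\oplus b[n]$ shows that the core detects equivalences. Thus $k$ is a compact generator of our $\infty$-category.

A \emph{hypersheaf} is a presheaf satisfying descent for all hypercovers. For compactly generated coefficients, hypersheafification exists and preserves stalks, and equivalences of hypersheaves are detected on stalks; see \cite[Section 1.1]{HPT}.

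\begin{defn}
For any space $X$ let $\cat H^M(-;\cat C)$ be the hypersheafification of the constant presheaf $\cat C$, and let $\cat Y(U;\cat C)=\cat C^{\Sing U}$. We omit $\cat C$ from the notation if $\cat C=\Chp$.
\end{defn}

A presheaf is a hypersheaf exactly when its core is. This is the condition of being local in the model structure of \cite[Section 3.1]{Holstein}, so the definition extends the one given there.

The core of $\cat Y(U;\cat C)$ is $\Map(\Sing U,\cat C^\simeq)$, and the hom-complex between constant objects $a,b$ is $C^*(U;\uHom(a,b))$. An object $E$ has at each point $x\in U$ a \emph{monodromy} homomorphism $\pi_1(U,x)\to\Aut_{H_0\cat C}(E(x))$.

Dugger and Isaksen \cite{DI} show that the homotopy colimit of an open hypercover of any space is weakly equivalent to that space. Hence $\cat Y(-;\cat C)$ is a hypersheaf, and the inclusion of constant objects induces
\[\mu\colon\cat H^M(-;\cat C)\to\cat Y(-;\cat C).\]

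\subsection{Local conditions}\label{sect-local}

\begin{defn}
For an abelian group $A$, the space $X$ is \emph{$A$-clc} if $\colim_{U\ni x}H^i(U,x;A)=0$ for all $x\in X$ and all $i$.
\end{defn}

On an $A$-clc space the canonical map from sheaf to singular cohomology with coefficients in $A$ is an isomorphism for every open subset \cite{Petersen}. The converse follows by passing to stalks. If $A\neq0$, the condition in degree zero says that the path component of $x$ in $U$ always contains a neighbourhood of $x$. So $X$ is then locally path connected.

\begin{defn}
A homomorphism out of $\pi_1(U,x)$ is \emph{locally trivial} if it is trivial on $\pi_1(V,x)$ for some neighbourhood $V\subset U$ of $x$. The space $X$ \emph{has enough finite covers} if, for all open $U$ and all $x\in U$, every homomorphism from $\pi_1(U,x)$ to a finite group is locally trivial.
\end{defn}

For locally path connected spaces this is equivalent to the formulation in the introduction, by the existence theorem for coverings \cite[Section 2.5]{Spanier}. We only use the local formulation.

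\begin{lemma}\label{lemma-complex}
Let $M$ be a complex of $k$-modules with $H_iM=0$ for $i\gg0$. The map $M\to\colim_{U\ni x}C^*(U;M)$ is a quasi-isomorphism for every $x$ if and only if $X$ is $H_iM$-clc for every $i$.

If $X$ is $k$-clc, then it is $A$-clc for every homology module $A$ of a perfect complex, and in particular for every finitely presented module.
\end{lemma}

\begin{proof}
The cone of the map is $\colim_U C^*(U,x;M)$. As a complex of abelian groups $M$ is quasi-isomorphic to $\prod_i(H_iM)[i]$. So, naturally in $U$,
\[H_nC^*(U,x;M)\cong\prod_{i\geq n}H^{i-n}(U,x;H_iM).\]
The product is finite and therefore commutes with the colimit. This proves the first statement. The complexes for which the cone vanishes form a thick subcategory. If it contains $k$ it contains all perfect complexes, which gives the second statement.
\end{proof}

\begin{lemma}\label{lemma-tower}
Let $W_0\leftarrow W_1\leftarrow\cdots$ be vector spaces over a field with $\colim W_n^*=0$. Then for every $m$ the map $W_n\to W_m$ is zero for $n\gg m$.
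\end{lemma}

\begin{proof}
Let $I_n\subset W_m$ be the image of $W_n$. Every functional on $W_m$ kills some $I_n$, so $\bigcap I_n=0$. If all $I_n$ are nonzero we can choose $n_1<n_2<\cdots$ and $v_j\in I_{n_j}\setminus I_{n_{j+1}}$. The $v_j$ are linearly independent. A functional taking the value $1$ on all of them kills no $I_n$, a contradiction.
\end{proof}

Applying this to rational homology, we see that a first countable $\Q$-clc space is $A$-clc for every $\Q$-vector space $A$. The converse holds for each $A\neq0$, since $\Q$ is a summand of $A$.

\section{The comparison functor}\label{sect-image}

In this section $X$ and $k$ are arbitrary. Call a Morita fibrant dg-category $\cat C$ \emph{bounded above} if for all objects $a,b$ we have $H_i\uHom(a,b)=0$ for $i\gg0$.

\begin{thm}\label{thm-image}
Let $\cat C$ be bounded above. The functor $\mu_U\colon\cat H^M(U;\cat C)\to\cat Y(U;\cat C)$ is fully faithful for every open $U$ if and only if $X$ is $H_i\uHom(a,b)$-clc for all $a,b,i$. For $\cat C=\Chp$ this is equivalent to $X$ being $k$-clc.

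In this case the essential image of $\mu_U$ consists of the objects whose monodromy at every point of $U$ is locally trivial.
\end{thm}

\begin{proof}
The stalk of $\mu$ at $x$ is $\mu_x\colon\cat C\to\colim_{U\ni x}\cat Y(U;\cat C)$. By Lemma \ref{lemma-complex} the stated condition holds if and only if all $\mu_x$ are fully faithful, and for $\Chp$ it is equivalent to $X$ being $k$-clc. Filtered colimits of fully faithful functors are fully faithful, so the condition is necessary.

Assume it holds. The essential image of $\mu_x$ is then a thick subcategory. Let $\cat Y'(U)\subset\cat Y(U;\cat C)$ be the thick subcategory of objects whose germ at each $x\in U$ lies in this image. Membership can be tested on an open cover, so $\cat Y'$ is a hypersheaf. The map from the constant presheaf $\cat C$ to $\cat Y'$ is an equivalence on stalks. Hence $\cat H^M(-;\cat C)\simeq\cat Y'$. Thus $\mu_U$ is fully faithful, and its image consists of the objects that are equivalent to a constant object near each point.

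Such objects have locally trivial monodromy. For the converse we may assume $\cat C\neq0$, so that $X$ is locally path connected. Let $E$ have locally trivial monodromy at $x$, put $a=E(x)$, and let $B$ be the component of $a$ in $\cat C^\simeq$. On a small path connected neighbourhood $V$ the map $E\colon\Sing V\to B$ lifts to the universal cover.

Suppose it has been lifted to the $(i-1)$-connected cover, where $i\geq2$. By \eqref{eq-core} the obstruction to lifting one step further lies in $H^i(V;H_{i-1}\uEnd(a))$, so it vanishes after shrinking $V$. As $B$ has only finitely many nonzero homotopy groups, finitely many steps make $E|_V$ nullhomotopic.
\end{proof}

On a locally weakly contractible space the conditions on cohomology and on monodromy are automatic. So the theorem contains the comparison theorem of \cite{Holstein}.

\section{Local monodromy}\label{sect-mono}

We first show that representations of a surface group of large genus cannot generically extend to a group in which the surface is nullhomologous. We then use Baire category to produce such extensions from a representation of a local fundamental group.

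\subsection{Fillings of surfaces}

Let $S$ be the compact oriented surface of genus $g\geq1$ with one boundary circle. Its fundamental group $F$ is free on $a_1,b_1,\dots,a_g,b_g$, and the boundary represents $w=\prod_i[a_i,b_i]$. We have the fundamental class $[S]\in H_2(S,\partial S)=H_2(F,\langle w\rangle)$.

\begin{defn}
A \emph{$(g,N)$-filling} consists of a group $\Gamma$, a subgroup $L$ generated by $N$ elements, and a homomorphism $\iota\colon F\to\Gamma$, such that $\iota(w)\in L$ and $\iota_*[S]=0$ in $H_2(\Gamma,L;\Q)$. It is \emph{finitely presented} if $\Gamma$ is.
\end{defn}

There are only countably many finitely presented fillings up to isomorphism.

In the next two lemmas $k$ is an algebraically closed field, $\bG\subset SL_d$ is a reduced closed subgroup over $k$, possibly disconnected, and $(\Gamma,L,\iota)$ is a finitely presented $(g,N)$-filling. Restriction defines a morphism of affine schemes of finite type
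\[\iota^*\colon\Hom(\Gamma,\bG)\to\Hom(F,\bG)=\bG^{2g}.\]

\begin{lemma}\label{lemma-zero}
If $k$ has characteristic zero, $\dim\bG>0$ and $2g-1>N$, then the image of $\iota^*$ is not Zariski dense.
\end{lemma}

\begin{proof}
Suppose it is dense. By generic smoothness the differential of $\iota^*$ is surjective at some $k$-point $\sigma$. Let $\Gamma$ act on the Lie algebra $\fg$ of $\bG$ through $\sigma$. The differential is the restriction of cocycles $Z^1(\Gamma;\fg)\to Z^1(F;\fg)$.

Call a finite-dimensional $\Gamma$-module $M$ \emph{flexible} if $Z^1(\Gamma;M)\to Z^1(F;M)$ is onto. Since $Z^1(F;M)=M^{2g}$, every quotient of $\fg$ is flexible. We claim that there is $M\neq0$ such that $M$ and $M^*$ are both flexible.

If the identity component $\bG^0$ is not unipotent, it contains a nontrivial torus. The trace form on $\fg$ is then nonzero, because its value on the derivative of a nontrivial cocharacter is a positive integer. The quotient of $\fg$ by the radical of this form is nonzero and self-dual, and we take it for $M$.

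If $\bG^0$ is unipotent, take $M=\fg/[\fg,\fg]\neq0$. The action on $M$ factors through the finite group $\bG/\bG^0$. Let $\tau$ be an automorphism of $k$ that inverts all roots of unity. Applying $\tau$ to matrix entries and to cocycles shows that the twisted module $M^\tau$ is flexible. It has the same character as $M^*$, so $M^\tau\cong M^*$. This proves the claim.

Now $H^1(\Gamma;M)\to H^1(F;M)$ is onto, and
\[\dim H^1(F;M)\geq(2g-1)\dim M>N\dim M\geq\dim H^1(L;M).\]
So some class in $H^1(\Gamma;M)$ restricts to zero on $L$ but not on $F$. Lift it to $v\in H^1(\Gamma,L;M)$. Then $\iota^*v\neq0$ in $H^1(S,\partial S;M)$. By Poincar\'e--Lefschetz duality it pairs nontrivially with a class in $H^1(S;M^*)$. As $M^*$ is flexible, this class is $\iota^*u$ for some $u\in H^1(\Gamma;M^*)$. Hence $\langle u\cup v,\iota_*[S]\rangle\neq0$, contradicting the definition of a filling.
\end{proof}

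In positive characteristic $\iota^*$ may be inseparable, and we use valuations instead of tangent vectors. We need the following facts; see \cite[\S\S5, 8, 11]{Milnor} and \cite[III.5]{Weibel}.
\begin{itemize}
\item For a local ring $R$ the stable group $SL(R)$ is perfect, and $H_2(SL(R);\Z)=K_2(R)$ is generated by the symbols $\{s,t\}$ with $s,t\in R^\times$.
\item For a field, the only relations are bilinearity and $\{s,1-s\}=0$.
\item The commuting matrices $\diag(s_j)$ and $\diag(t_j)$ in $SL(R)$ define a map from the $2$-torus to $BSL(R)$. Its homology class is $\sum_j\{s_j,t_j\}$, up to a universal sign.
\end{itemize}
By the first fact, for local rings $R_0\subset R$ we have
\begin{equation}\label{eq-rel}
H_2(SL(R),SL(R_0);\Z)=\operatorname{coker}\bigl(K_2(R_0)\to K_2(R)\bigr).
\end{equation}

\begin{lemma}\label{lemma-torus}
In any characteristic, if $\bG$ contains a nontrivial torus and $g>Nd^2$, then the image of $\iota^*$ is not Zariski dense.
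\end{lemma}

\begin{proof}
Suppose it is dense. Being constructible, the image contains the generic point of $Y=(\bG^0)^{2g}$. So there are a field $K\supset k(Y)$ and a homomorphism $\sigma\colon\Gamma\to\bG(K)$ such that $\sigma\iota$ is the tautological representation. Let $K_0\subset K$ be the field generated over $k$ by the matrix entries of $\sigma(L)$. Its transcendence degree is at most $Nd^2$.

\emph{Two valuations.} After conjugation $\bG$ contains a one-dimensional torus $T=\{\diag(s^{n_1},\dots,s^{n_d})\}$ with coordinate $s$. Let $y$ be the generic point of $T^{2g}\subset Y$. Its residue field is the rational function field $k(s_1,t_1,\dots,s_g,t_g)$. Choose a valuation ring $\cO$ of $K$ dominating $\cO_{Y,y}$, and let $\kappa$ be its residue field. Then $\cO_0=\cO\cap K_0$ is a valuation ring with residue field $\kappa_0\subset\kappa$.

By extending a monomial valuation, choose a valuation $\bar\nu$ on $\kappa$, trivial on $k$, for which the $2g$ values $\bar\nu(s_i),\bar\nu(t_i)$ are linearly independent over $\Q$. Let $\nu$ be the composite valuation on $K$. Its value group contains that of $\bar\nu$, and $\nu(f)=\bar\nu(\bar f)$ for $f\in\cO^\times$.

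Put $\Lambda=\nu(K^\times)\otimes\Q$ and $\Lambda_0=\nu(K_0^\times)\otimes\Q$. Elements with linearly independent values are algebraically independent over $k$. Therefore $\dim\Lambda_0\leq Nd^2<g$.

For $f\neq0,1$, either one of $\nu(f)$ and $\nu(1-f)$ vanishes or the two are equal. So $\{f,h\}\mapsto\nu(f)\wedge\nu(h)$, and the same formula for $\bar\nu$, define homomorphisms
\[\theta\colon K_2(K)\to\textstyle\bigwedge^2(\Lambda/\Lambda_0),\qquad \bar\theta\colon K_2(\kappa)\to\bigwedge^2(\Lambda/\Lambda_0).\]
They kill the images of $K_2(K_0)$ and $K_2(\kappa_0)$ respectively. Their pullbacks to $K_2(\cO)$ agree, because they agree on symbols of units.

\emph{The class of the surface.} The homomorphism $\sigma\iota$ maps the pair $(F,\langle w\rangle)$ to $(SL(\cO),SL(\cO_0))$. By \eqref{eq-rel} the image of $[S]$ is represented by some $\xi\in K_2(\cO)$. Over $K$ the map of pairs factors through $(\Gamma,L)\to(SL(K),SL(K_0))$. So the image of $\xi$ in $K_2(K)$ is torsion modulo $K_2(K_0)$, and $\theta(\xi)=0$.

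Over $\kappa$ the generators $a_i,b_i$ become $\diag(s_i^{n_j})_j$ and $\diag(t_i^{n_j})_j$. These commute, so the class of $S$ becomes the sum of the classes of $g$ tori. Consequently
\[0=\theta(\xi)=\bar\theta(\bar\xi)=\pm\Bigl(\sum_jn_j^2\Bigr)\sum_{i=1}^g\bar\nu(s_i)\wedge\bar\nu(t_i)\quad\text{in }\textstyle\bigwedge^2(\Lambda/\Lambda_0).\]
Let $P\subset\Lambda$ be the span of the $\bar\nu(s_i),\bar\nu(t_i)$. The last sum is a symplectic form on the $2g$-dimensional space $P^*$. The equation says that the annihilator of $P\cap\Lambda_0$ is isotropic. But this annihilator has dimension greater than $g$, a contradiction.
\end{proof}

\subsection{Loops in Polish spaces}

Let $U_0$ be a Polish space and let $U_0\supset U_1\supset\cdots$ be a basis of neighbourhoods of a point $x$. Write $G_n=\pi_1(U_n,x)$.

A subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. Analytic sets are closed under countable unions and intersections and under continuous images and preimages, and they have the Baire property \cite[\S\S14, 21]{Kechris}. The space $\Omega U_l$ of based loops $[0,1]\to U_l$, with the uniform topology, is Polish. We call a subset of $G_l^r$ analytic if its preimage in $(\Omega U_l)^r$ is analytic.

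\begin{lemma}\label{lemma-analytic}
Let $\Gamma$ be a finitely presented group and $\gamma_1,\dots,\gamma_r\in\Gamma$. Then $\{(\phi(\gamma_1),\dots,\phi(\gamma_r))\mid\phi\in\Hom(\Gamma,G_l)\}$ is analytic in $G_l^r$.
\end{lemma}

\begin{proof}
The set of pairs of homotopic loops is analytic, as it is a continuous image of the Polish space of based homotopies. A tuple of loops represents an element of the given set if and only if there exist further loops, one for each generator of $\Gamma$, for which finitely many specified pairs of words are homotopic. Evaluating a word on loops is continuous. So the preimage of the given set is the projection of a finite intersection of analytic sets.
\end{proof}

\begin{lemma}\label{lemma-baire}
Let $m\geq l$, and let $E_1,E_2,\ldots\subset G_l^r$ be analytic sets covering the image of $G_m^r$. For each $n\geq m$ let $D_n\subset G_l^r$ be a nonempty countable subset of the image of $G_n^r$. Then there is an index $j$ such that for all sufficiently large $n$ there are $u,v\in G_l^r$ with $uD_nv\subset E_j$.
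\end{lemma}

\begin{proof}
Represent each element of $D_n$ by an $r$-tuple of loops in $U_n$. Give $D_n$ the discrete topology, so that $\prod_{n\geq m}D_n$ is Polish. The diameters of the $U_n$ tend to zero. Hence infinite concatenation defines a continuous map
\[c\colon\prod_{n\geq m}D_n\to(\Omega U_l)^r,\]
whose values are tuples of loops in $U_m$. The preimages $P_j$ of the $E_j$ are analytic and cover the product. By the Baire category theorem some $P_j$ is not meagre. It has the Baire property, so it is comeagre in a nonempty open set.

For every sufficiently large $n$ this open set contains a cylinder $\{(d_m,\dots,d_{n-1})\}\times\prod_{i\geq n}D_i$. For each $d\in D_n$, the set of $t\in\prod_{i>n}D_i$ with $(d_m,\dots,d_{n-1},d,t)\in P_j$ is then comeagre. As $D_n$ is countable, a single $t$ works for all $d$. Take $u=d_m\cdots d_{n-1}$, and let $v$ be the class of the concatenation of $t$.
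\end{proof}

For the rest of this subsection assume that
\begin{equation}\label{eq-vanish}
H_i(G_{n+1};\Q)\to H_i(G_n;\Q)\text{ is zero for $i=1,2$ and all $n$.}
\end{equation}

\begin{lemma}\label{lemma-bounded}
There is $N\geq2$ such that every element $y$ in the image of $G_N\to G_1$ lies in a subgroup $L\subset G_1$, generated by $N$ elements, with $[y]=0$ in $H_1(L;\Q)$.
\end{lemma}

\begin{proof}
Let $E_j\subset G_1$ be the set of elements that are rationally nullhomologous in some subgroup generated by $j$ elements. These sets increase with $j$, are stable under inversion and conjugation, and satisfy $E_jE_j\subset E_{2j}$. By \eqref{eq-vanish} they cover the image of $G_2$.

An element lies in $E_j$ exactly when it is the image of $\lambda$ under a homomorphism from a group $\langle t_1,\dots,t_j\mid\lambda^q=\eta\rangle$, where $q\geq1$, $\lambda$ is a word and $\eta$ is a product of commutators of words. There are countably many choices of $(q,\lambda,\eta)$. So $E_j$ is analytic by Lemma \ref{lemma-analytic}.

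If the statement fails, choose for each $n\geq2$ an element $y_n\notin E_n$ in the image of $G_n$. Apply Lemma \ref{lemma-baire} with $D_n=\{1,y_n\}$. There is $j$ such that for all large $n$ we have $uv\in E_j$ and $uy_nv\in E_j$ for suitable $u,v$. Then $uy_nu^{-1}\in E_{2j}$, so $y_n\in E_{2j}$. For $n\geq2j$ this is a contradiction.
\end{proof}

The point of the next statement is that $N$ does not depend on the genus.

\begin{propn}\label{propn-filling}
Let $N$ be as in Lemma \ref{lemma-bounded}. For every $g\geq1$ and every homomorphism $F\to G_N$ there is a finitely presented $(g,N)$-filling $(\Gamma,L,\iota)$ such that the composite $F\to G_0$ factors through $\iota$.
\end{propn}

\begin{proof}
Apply Lemma \ref{lemma-bounded} to the image of $w$ to obtain $L_1\subset G_1$. The image of $[S]$ in $H_2(G_1,L_1;\Q)$ has boundary $[w]=0$ in $H_1(L_1;\Q)$. So it comes from $H_2(G_1;\Q)$. By \eqref{eq-vanish} it vanishes in $H_2(G_0,L_0;\Q)$, where $L_0$ is the image of $L_1$.

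Write $G_0$ as a directed colimit of finitely presented groups $\Gamma_\beta$. Lift the map from $F$ and the $N$ generators of $L_0$ to some $\Gamma_\beta$. At this and all later stages let $L_\beta$ be the subgroup generated by the $N$ lifts. For large $\beta$ the image of $w$ lies in $L_\beta$, and $\colim L_\beta=L_0$. Homology commutes with directed colimits, so $[S]$ vanishes in $H_2(\Gamma_\beta,L_\beta;\Q)$ for some $\beta$.
\end{proof}

\subsection{The monodromy theorem}

\begin{thm}\label{thm-mono}
Let $x$ be a point of a locally Polish space $X$ such that $\colim_{U\ni x}H^i(U;\Q)=0$ for $i=1,2$. Let $k$ be a field and $\rho\colon\pi_1(X,x)\to GL_d(k)$ any homomorphism. Then $x$ has a neighbourhood $V$ such that $\rho(\pi_1(V,x))$ has a unipotent normal subgroup of finite index. If $k$ has characteristic zero, $V$ can be chosen so that $\rho(\pi_1(V,x))$ is finite.
\end{thm}

\begin{proof}
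We may assume that $k$ is algebraically closed. Replacing $\rho$ by $\rho\oplus(\det\rho)^{-1}$ and increasing $d$, we may assume that it takes values in $SL_d(k)$.

Choose a decreasing basis of Polish neighbourhoods $U_n$. By Lemma \ref{lemma-tower} we can pass to a subsequence for which $H_i(U_{n+1};\Q)\to H_i(U_n;\Q)$ is zero for $i=1,2$. In these degrees the homology of a path connected space surjects onto that of its fundamental group. So \eqref{eq-vanish} holds.

The Zariski closures of the groups $\rho(G_n)$ form a descending chain, which stabilizes. Discarding finitely many $U_n$, we may assume that they all equal one group $\bG$. Take $N$ from Lemma \ref{lemma-bounded} and fix $g>Nd^2$.

Each $\rho(G_n)$ has a countable subset that is dense in $\bG$. Indeed, $k[\bG]$ is a countable union of finite-dimensional subspaces, and on each of these, evaluation at finitely many points of $\rho(G_n)$ is injective. So for $n\geq N$ there are countable subsets $D_n$ of the image of $G_n^{2g}\to G_0^{2g}$ with $\rho(D_n)$ dense in $\bG^{2g}$.

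Consider the sets $\iota^*\Hom(\Gamma,G_0)\subset G_0^{2g}$, where $(\Gamma,L,\iota)$ runs through the countably many finitely presented $(g,N)$-fillings. They are analytic by Lemma \ref{lemma-analytic}, and they cover the image of $G_N^{2g}$ by Proposition \ref{propn-filling}. By Lemma \ref{lemma-baire} one of them contains a translate $uD_nv$. For this filling the image of
\[\iota^*\colon\Hom(\Gamma,\bG)\to\bG^{2g}\]
contains $\rho(u)\rho(D_n)\rho(v)$, and is therefore dense.

By Lemma \ref{lemma-torus} the group $\bG$ contains no nontrivial torus, so $\bG^0$ is unipotent. In characteristic zero Lemma \ref{lemma-zero} gives $\dim\bG=0$. Thus $V=U_0$ has the required property.
\end{proof}

\section{The comparison theorem}\label{sect-main}

We first pass from fields to Noetherian rings.

\begin{propn}\label{propn-modules}
Let $X$ be a locally Polish space with enough finite covers, and let $k$ be Noetherian. Assume that $X$ is $\Q$-clc or that $k$ is a finitely generated ring. Then for every open $U$, every $x\in U$ and every finitely generated $k$-module $M$, each homomorphism $\rho\colon\pi_1(U,x)\to\Aut_k(M)$ is locally trivial.
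\end{propn}

\begin{proof}
Let $U_n\subset U$ be a decreasing basis of neighbourhoods of $x$, with fundamental groups $G_n$.

\emph{Suppose that $X$ is $\Q$-clc and $k$ is a field.} Apply Theorem \ref{thm-mono} and then the hypothesis on finite covers. For large $n$ the group $\rho(G_n)$ is trivial in characteristic zero, and unipotent in characteristic $p$. In the latter case it has a finite normal series whose quotients are $\F_p$-vector spaces. Homomorphisms to $\Z/p$ are locally trivial, so Lemma \ref{lemma-tower} applies to the tower $H_1(G_n;\F_p)$. It shows that homomorphisms to any $\F_p$-vector space are locally trivial. Descending the series, we find that $\rho$ is locally trivial.

\emph{Suppose that $X$ is $\Q$-clc and $k$ is Noetherian.} Let $\fp$ run through the finitely many associated primes of $M$. The submodule of $M_\fp$ killed by $\fp$ has finite length. By Krull's intersection theorem it meets $\fp^rM_\fp$ trivially for large $r$. For such $r$ the equivariant map
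\[M\to\bigoplus_\fp M_\fp/\fp^rM_\fp\]
is injective, since its kernel has no associated prime. So we may assume that $k$ is local with maximal ideal $\fp$, and it suffices to treat the modules $M/\fp^rM$.

We use induction on $r$. The case $r=1$ is the case of a field. If $G_n$ acts trivially on $M/\fp^rM$, then its action on $M/\fp^{r+1}M$ is given by a homomorphism $\gamma\mapsto\rho(\gamma)-1$ to the additive group
\[\Hom_k(M/\fp M,\ \fp^rM/\fp^{r+1}M).\]
This is a finite-dimensional vector space over $k/\fp$, and so embeds in a general linear group over $k/\fp$. By the case of a field the homomorphism is locally trivial.

\emph{Suppose that $k$ is a finitely generated ring.} Then $\Aut_k(M)$ is countable. It is also residually finite, since the finite quotients $M/\mathfrak m^rM$, with $\mathfrak m$ maximal, separate the elements of $M$.

The groups $\rho(G_n)$ stabilize, by the following argument of Cannon and Conner \cite{CC}. Otherwise, after passing to a subsequence, there are loops $\gamma_n$ in $U_n$ with $\rho(\gamma_n)\notin\rho(G_{n+1})$. Consider the infinite concatenations $\gamma_0^{\epsilon_0}\gamma_1^{\epsilon_1}\cdots$ with $\epsilon_n\in\{0,1\}$. If two of them first differ at the index $n$ and have the same image, then cancellation gives $\rho(\gamma_n)\in\rho(G_{n+1})$. So their images are distinct, contradicting countability.

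The stable value of $\rho(G_n)$ has no nontrivial finite quotient, because $X$ has enough finite covers. Being residually finite, it is trivial.
\end{proof}

\begin{thm}\label{thm-main}
Let $X$ be locally Polish and let $k\neq0$ be a Noetherian ring. Assume that $k$ contains $\Q$, or that $k$ is a finitely generated ring, or that $X$ is $\Q$-clc. The following are equivalent.
\begin{enumerate}
\item The functor $\mu_U\colon\cat H^M(U)\to\cat Y(U)$ is a quasi-equivalence for every open $U$.
\item The space $X$ is $k$-clc and has enough finite covers.
\item The functor $\mu_U\colon\cat H^M(U;\cat C)\to\cat Y(U;\cat C)$ is a quasi-equivalence for every open $U$ and every bounded above $\cat C$ whose modules $H_i\uHom(a,b)$ are all finitely generated over $k$.
\end{enumerate}
If they hold, then $\cat H^M(U)\simeq\Chp^{C_*(\Omega U)}$ for every pointed connected open $U$.
\end{thm}

\begin{proof}
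Statement (1) is a special case of (3).

Assume (1). By Theorem \ref{thm-image} the space $X$ is $k$-clc, and every $\infty$-local system has locally trivial monodromy. Let $\pi_1(U,x)\to Q$ be a homomorphism to a finite group. The regular representation $k[Q]$ defines an $\infty$-local system on the path component of $x$, which we extend by zero to $U$. Since $Q$ acts faithfully on $k[Q]$, the homomorphism is locally trivial. This proves (2).

Assume (2), and let $\cat C$ be as in (3). By Lemma \ref{lemma-complex} the space $X$ is $A$-clc for every finitely generated $k$-module $A$. So $\mu_U$ is fully faithful by Theorem \ref{thm-image}. If $k$ contains $\Q$ then $X$ is $\Q$-clc, so Proposition \ref{propn-modules} applies in all three cases. For each object $a$, the group $\Aut_{H_0\cat C}(a)$ acts faithfully by left multiplication on the finitely generated module $H_0\uEnd(a)$. Hence every object of $\cat Y(U;\cat C)$ has locally trivial monodromy. By Theorem \ref{thm-image} the functor $\mu_U$ is essentially surjective. This proves (3).

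Under these conditions $X$ is locally path connected, so a connected open $U$ is path connected. The last statement now follows from the equivalence $\cat Y(U)\simeq\Chp^{C_*(\Omega U)}$ of \cite[Section 4.2]{Holstein}, which requires no local hypothesis.
\end{proof}

\begin{cor}
Let $X$ be locally Polish. If the functors $\mu_U$ are quasi-equivalences over one field of characteristic zero, then they are quasi-equivalences over every Noetherian $\Q$-algebra. The same then holds over every Noetherian ring $k$ for which $X$ is $k$-clc.
\end{cor}

\begin{proof}
The hypothesis implies that $X$ is $\Q$-clc and has enough finite covers. By the remark after Lemma \ref{lemma-tower} it is $k$-clc for every $\Q$-algebra $k$. Both statements follow from Theorem \ref{thm-main}.
\end{proof}

\section{Examples}\label{sect-eg}

Most of our examples are products $\prod_nK_n$ of connected, countable, locally finite CW complexes. Such a product is Polish, and it is compact if the factors are finite. Every point has a basis of neighbourhoods of the form $C\times\prod_{n\geq m}K_n$, with $C$ contractible and $m$ arbitrarily large. So the local conditions can be read off from the \emph{tails} $\prod_{n\geq m}K_n$. Recall that every countable CW complex is homotopy equivalent to a countable locally finite simplicial complex. We fix a nonprincipal ultrafilter $\omega$ on $\N$.

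We start with two spaces on which the comparison holds.

\begin{eg}\label{eg-moore}
Let $K$ be the suspension of $\mathbb RP^2$ and let $X=K^\N$. The space $K$ is simply connected and its homotopy groups are finite $2$-groups. So the tails are simply connected with $2$-primary torsion homotopy groups. By Serre's theorem their reduced homology is $2$-primary torsion. Theorem \ref{thm-image} shows that all $\mu_U$ are quasi-equivalences whenever $2$ is invertible in $k$.

Every nonempty open subset of this compact space contains a copy of $K$ which is a retract of $X$. So $\Sing V\to\Sing U$ is never nullhomotopic for nonempty open sets $V\subset U$.
\end{eg}

\begin{eg}\label{eg-binate}
A group $G$ is \emph{binate} if for every finitely generated subgroup $H$ there are $u\in G$ and a homomorphism $\phi\colon H\to G$ with $h=[u,\phi(h)]$ for all $h\in H$. Binate groups are acyclic and have no nontrivial finite quotients, and nontrivial countable ones exist \cite{Berrick,AB}. Choosing $u$ and $\phi$ coordinatewise shows that $G^\N$ is binate if $G$ is.

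Let $K$ be a locally finite model for $BG$, with $G$ nontrivial, countable and binate. The tails of $X=K^\N$ are weakly equivalent to $B(G^\N)$. So $X$ is $A$-clc for all $A$ and has enough finite covers, and the comparison holds over every Noetherian ring. Yet $X$ is not semilocally simply connected at any point.
\end{eg}

The remaining examples concern the hypotheses of the theorems.

\begin{eg}\label{eg-finite}
\emph{The condition on finite covers is not automatic.} The plus construction $BA_5^+$ is simply connected with finite reduced homology groups, so its homotopy groups are finite. The homotopy fibre of $BA_5\to BA_5^+$ is therefore an acyclic space with finite homotopy groups, and its fundamental group surjects onto $A_5$. Let $Z$ be a minimal Kan complex modelling this fibre. It has finitely many simplices in each degree.

It follows that $Z^\N$ is the directed union of the finite powers $Z^P$, where $P$ runs through the finite partitions of $\N$. By the K\"unneth theorem $Z^\N$ is acyclic. Since $Z$ is a Kan complex, $|Z|^\N$ is acyclic too.

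Let $K_n$ be the $n$-skeleton of $|Z|$ and consider the compact metrizable space $X=\prod_{n\geq2}K_n$. The map from the $m$-th tail to $\prod_{n\geq m}|Z|$ is $m$-connected. So the reduced homology of this tail vanishes in degrees below $m$, and $X$ is $A$-clc for every $A$.

The limit along $\omega$ gives a homomorphism $\pi_1(X)\to\prod_nA_5\to A_5$ that is surjective on every tail. For any $k\neq0$ the resulting $\infty$-local system with fibre $k[A_5]$ is not in the image of $\mu_X$. So $\mu_X$ is fully faithful but not essentially surjective.
\end{eg}

\begin{eg}
\emph{Theorem \ref{thm-mono} needs the condition in degree two.} Let $X=K^\N$ with $\pi_1(K)=SL_3(\Q)$. Every element of $SL_3(\Q)$ is a product of boundedly many elementary matrices. So $SL_3(\Q)^\N$ is generated by the divisible subgroups $e_{ij}(\Q^\N)$, whose elements are commutators. It is thus perfect and has no nontrivial finite quotient.

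Hence $X$ has enough finite covers, and its local cohomology vanishes in degrees zero and one for all coefficients. But if ${}^*\Q$ is the ultrapower of $\Q$ along $\omega$, the representation $\pi_1(X)\to SL_3({}^*\Q)$ is surjective on every tail.
\end{eg}

\begin{eg}
\emph{The Polish hypothesis cannot be dropped.} Let $K$ be a countable locally finite simplicial complex modelling the homotopy fibre of $BSL_3(\Q)\to BSL_3(\Q)^+$. It is acyclic. Its fundamental group is a perfect central extension of the infinite simple group $SL_3(\Q)$, so it has no nontrivial finite quotient.

Let $X$ be the wedge of copies $K_n$ of $K$, $n\in\N$, at a vertex $x$. Declare $U$ open if each $U\cap K_n$ is open and, in case $x\in U$, the set $\{n\mid K_n\subset U\}$ belongs to $\omega$. This is a $\sigma$-compact Hausdorff space, locally contractible away from $x$.

Every infinite subset of $\N$ has an infinite subset $J\notin\omega$. Choosing one point from each $K_n\setminus\{x\}$ with $n\in J$ gives a closed discrete set. So every compact subset of $X$ lies in a finite subwedge. It follows that $x$ has a basis of neighbourhoods weakly equivalent to the CW wedges $\bigvee_{n\in I}K_n$ with $I\in\omega$. These are acyclic, and their fundamental groups are free products of copies of $\pi_1(K)$.

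Thus $X$ is $A$-clc for all $A$ and has enough finite covers. The homomorphism $\pi_1(X,x)\to SL_3(\Q)$ given by the projection on each free factor is surjective on every neighbourhood. So the conclusions of Theorems \ref{thm-mono} and \ref{thm-main} fail over $\Q$.
\end{eg}

\begin{eg}
\emph{The rational hypothesis is needed over $\overline\F_p$.} Let $\ell_1,\ell_2,\dots$ be distinct primes different from $p$. Let $X$ be the product of the lens spaces $S^{2n+1}/(\Z/\ell_n)$, and put $P_m=\prod_{n\geq m}\Z/\ell_n$. The $m$-th tail has a $(2m+1)$-connected map to $BP_m$.

The group $P_m$ is a $\Z[1/p]$-module and hence $\F_p$-acyclic. So $X$ is $k$-clc for every field $k$ of characteristic $p$. For a finite group $Q$ and large $m$, the group $P_m$ is divisible by $|Q|$. So $X$ has enough finite covers, and the comparison holds over every finite field of characteristic $p$.

However, an injective character $\bigoplus_n\Z/\ell_n\to\overline\F_p^{\,\times}$ extends to $P_1$, because the target is divisible. The extension is nontrivial on every tail. So the comparison fails over $\overline\F_p$.
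\end{eg}

\begin{rk}
The space in Example \ref{eg-finite} is infinite-dimensional. We do not know whether a finite-dimensional compact metrizable $\Z$-clc space always has enough finite covers.
\end{rk}

\end{document}
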